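\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Superelliptic equations with unknown exponent]{Polynomial bounds for the number of solutions of superelliptic equations with unknown exponent}
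\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be an integer polynomial of degree $n$ and height $H$ with at least three simple roots. By a theorem of Schinzel and Tijdeman, $f(x)$ is a perfect power for only finitely many integers $x$. The bounds for their number which follow from earlier work are at least exponential in $n$. We prove that there are at most $(nH)^c$ such integers, and that at most $n^cH^{c/\log\log 16H}$ primes occur as exponents of values other than $0,\pm1$, where $c$ is an absolute constant. Both statements are special cases of results on the equation $f(x)=by^m$ in $S$-integers of an arbitrary number field, in which all constants are absolute and $b$ enters only through its $S$-norm. The proofs combine an estimate for many simultaneous linear forms in logarithms with a gap principle whose strength grows with the degree of $f$.
\end{abstract}

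\maketitle

\section{Introduction}

Let $f$ be a polynomial of degree $n$ with integer coefficients of absolute value at most $H$, and suppose that at least three of its roots are simple. For each fixed $m\ge2$, the equation
\begin{equation}\label{eq:Z}
f(x)=y^m
\end{equation}
has finitely many integer solutions. This goes back to Siegel \cite{Siegel}, and Baker \cite{Baker} showed how to bound the solutions. In 1976 Schinzel and Tijdeman \cite{ST} bounded the exponent of every solution with $|y|>1$, so that only finitely many values of $f$ are perfect powers. These results are now available over rings of $S$-integers with all constants written out. This was done by B\'erczes, Evertse and Gy\H ory \cite{BEG} for separable $f$, and by B\'erczes, Bugeaud, Gy\H ory, Mello, Ostafe and Sha \cite{B6} in general.

How many perfect power values can $f$ have? Two exponentials stand in the way of a good answer. The bound of \cite{B6} for $m$ has the shape $\exp(O(n^2))H^{O(n)}$, which leaves exponentially many exponents to consider. For each of them, the bound of Evertse and Silverman \cite{ES} for the number of solutions is again exponential in a power of $n$. For Thue equations $F(x,y)=1$, by contrast, Bombieri and Schmidt \cite{BS} obtained a bound linear in the degree.

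In this paper we remove both exponentials. We show that there is an absolute constant $c$ with the following two properties.
\begin{itemize}
\item There are at most $(nH)^c$ integers $x$ for which $f(x)$ is a perfect power.
\item There are at most $n^cH^{c/\log\log16H}$ primes $m$ for which \eqref{eq:Z} has a solution with $|y|>1$.
\end{itemize}
We prove these statements over the $S$-integers of any number field, allowing multiple roots and a coefficient $b$ as in \cite{B6}.

\section{Main results}

\subsection{Notation}
Let $K$ be a number field of degree $d$ and discriminant $D_K$. Let $S$ be a set of $s$ places of $K$ which includes the infinite ones, so that $d\le 2s$. We write $O_S$ for the ring of $S$-integers, $O_S^*$ for its unit group, and $Q_S$ for the product of the norms of the prime ideals in $S$. The $S$-norm of a non-zero $b\in O_S$ is $N_S(b)=\#(O_S/bO_S)$. We denote by $\h$ the absolute logarithmic Weil height, and put $\log^*u=\max(1,\log u)$.

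Throughout, $b$ is a non-zero $S$-integer and
$$
f(X)=a_0X^n+\dots+a_n\in O_S[X]
$$
is a polynomial of degree $n$ \emph{with at least three simple roots}. Its height $H(f)$ is the absolute multiplicative height of the point $(1:a_0:\dots:a_n)$. We study the equation
\begin{equation}\label{eq:main}
f(x)=\varepsilon by^m\qquad\text{in } x,y\in O_S,\quad \varepsilon\in O_S^*,\quad m\in\Z_{\ge2}.
\end{equation}
Its size is measured by
$$
\cH=(2ns)^s\,H(f)^d\,|D_K|\,Q_S\,N_S(b).
$$
We also put
$$
Z=\log\cH,\qquad Z_1=\frac{Z}{\log(2Z/s)},\qquad \cL=nZ .
$$
Since $Z\ge s\log 6$, we have $s\le Z_1\le Z\le Z_1\log\cL$ and $\cL\ge\max(5,n,d)$. The constants $c_1,c_2,c_3$, and those implied by $O$ and $\ll$, are absolute and effectively computable.

\subsection{Counting the exponents}
We call a solution of \eqref{eq:main} \emph{proper} if $y\neq0$ and $y\notin O_S^*$.

\begin{theorem}\label{thm:exp}
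There are absolute constants $c_1,c_2$ such that at most
\begin{equation}\label{eq:expbound}
\cL^{c_2}\exp(c_2Z_1)
\end{equation}
elements $x\in O_S$ occur in a proper solution of \eqref{eq:main} in which $m$ is a prime greater than $\cL^{c_1}$. The number of all primes $m$ for which \eqref{eq:main} has a proper solution is also bounded by \eqref{eq:expbound}.
\end{theorem}

For fixed $K$ and $S$, the quantity \eqref{eq:expbound} is $n^{O(1)}\cH^{o(1)}$. The bound for $m$ in \cite[Theorem 2.2]{B6} is of the form $\cH^{O(n^2)}$.

\subsection{Counting the solutions}

\begin{theorem}\label{thm:main}
There is an absolute constant $c_3$ such that at most $\cH^{c_3}$ elements $x\in O_S$ occur in a solution of \eqref{eq:main}.
\end{theorem}

Here all exponents are counted together. For $O_S=\Z$ and $b=1$ we have $\cH=2nH(f)$, and the two theorems give the statements made in the introduction.

The earlier counting results known to us concern one exponent at a time. The bounds of \cite{ES} are exponential in the degree of a field containing two or three roots of $f$. Yu, Yuan and Zhou \cite{YYZ} have recently bounded the number of rational points on a curve explicitly in terms of its genus and Mordell--Weil rank. Together with descent, this does much better than \cite{ES} for a given small $m$. However, the genus grows with $m$, and their result does not limit the set of exponents. The recent advances of Pasten \cite{P1,P2} concern the dependence of height bounds on the regulator and on the primes involved, in bounded degree. Some further recent announcements are discussed in Section \ref{sec:comments}.

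The proofs have two parts. The first, Proposition \ref{prop:lf}, implies that the solutions with large exponents lie in multiplicative groups of small rank. The idea of counting perfect powers by simultaneous linear forms in logarithms is due to Loxton \cite{Loxton}; see Gaudron \cite{Gaudron} for general estimates. We need a version in which the forms may have unrelated sizes and each logarithm costs only a polynomial factor. We prove it by Schneider's method with Laurent's interpolation determinants, in the spirit of \cite[Chapter 9]{Wald}. Each form is weighted according to its size, as in Roth's method and in the recent work \cite{pi} on $\pi$. The exponential is eliminated as in the zero lemma of \cite{LMN}.

The second part, Lemmas \ref{lem:gap} and \ref{lem:gap2}, is a gap principle. It excludes power relations among the numbers $x-\alpha$, where $\alpha$ is a root of $f$, up to a length proportional to the number of roots. It applies Runge's method to a root of a product, a device familiar from \cite{Mih}. The count that follows is the sphere-packing bound of coding theory, and the analogy is with Goppa codes.

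\section{Auxiliary results}

For a place $v$ of $K$, let $|\cdot|_v$ extend the usual or a $p$-adic absolute value of $\Q$, let $d_v$ be the local degree, and let $\C_v$ be $\C$ or $\C_p$ accordingly. We fix an embedding of $\overline K$ in $\C_v$ which induces $v$.

\subsection{Bounds for a single solution}

\begin{lemma}\label{lem:source}
Consider a solution of \eqref{eq:main} with $y\ne0$.

{\rm(i)} If $m$ is prime, then $\h(x)\le\exp(O(m^3n^5Z))$.

{\rm(ii)} If the solution is proper, then $\log m\ll n^2Z$ and $m\ll nd\,\h(x)+Z$.
\end{lemma}

\begin{proof}
Apply \cite{B6} with $\varepsilon b$ in place of $b$, which does not change the $S$-norm. Statement (i) follows from Theorem 2.1(i),(ii) and Lemma 3.3 there. The first bound in (ii) follows from Theorem 2.2 there, since $s\log\log^*Q_S\le s\log s+\log^*Q_S$. The second follows from $2^m\le N_S(f(x))\le\exp(d\,\h(f(x)))$.
\end{proof}

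\subsection{Heights}
A non-zero algebraic number of degree at most $D$ is either a root of unity or has height $\gg D^{-2}$; see \cite{Voutier}.

\begin{lemma}\label{lem:heights}
{\rm(i)} At most $(6e^{2\tau})^d$ elements of $K$ have height at most $\tau$.

{\rm(ii)} Let $k\ge1$ and $\tau\ge2$. Let $\theta_0,\dots,\theta_k$ be multiplicatively dependent elements of height at most $\tau$ in a number field of degree $D$. Then $\prod\theta_i^{u_i}=1$ for some integers $u_i$, not all zero, with $\log\max|u_i|\ll k\log(kD\tau)$.
\end{lemma}

\begin{proof}
(i) Let $q$ be the least power of $2$ exceeding $2e^{2\tau}$. If $x\ne x'$ have the same image in $\mathbb P^1(O_K/qO_K)$, the product formula gives $\log q\le\h(x)+\h(x')+\log2$. So the elements in question have distinct images, and there are at most $(3q/2)^d$ images.

(ii) Modulo torsion, the $\theta_i$ generate a lattice of rank at most $k$, on whose real span the height is a norm. By a volume argument, the $(u+1)^{k+1}$ power products with exponents in $[0,u]$ represent at most $O(ku\tau D^2)^k$ lattice points. For a suitable $u=O(k\tau D^2)^k$, two of them therefore differ by a root of unity, whose order is at most $2D^2$.
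\end{proof}

\subsection{The roots of $f$}
Put $M_v=\prod_\alpha\max(1,|\alpha|_v)$, where $\alpha$ runs over the distinct roots of $f$. By Gauss's lemma and Landau's inequality,
\begin{equation}\label{eq:M}
\sum_vd_v\log M_v=d\sum_\alpha\h(\alpha)\le d\log\big(\sqrt{n+1}\,H(f)\big)\ll Z .
\end{equation}

\begin{lemma}\label{lem:field}
Let $L=K(\alpha)$ for a root $\alpha$ of $f$, with class number $h_L$ and regulator $R_L$.

{\rm(i)} Each of $|D_L|$, $h_L$ and $h_LR_L$ is at most $\exp(O([L:K]Z))$.

{\rm(ii)} Let $T$ be a set of $\tau$ places of $L$ which includes the infinite ones. There is a fundamental system of $T$-units the product of whose heights is
$$
\ll \tau^{2\tau}h_LR_L\prod_{\fP\in T}\log N\fP .
$$
\end{lemma}

\begin{proof}
Put $e=[L:K]$. By Silverman's inequality \cite[Theorem 2]{Silverman},
$$
\log|D_L|\le e\log|D_K|+de\big(\log e+2e\,\h(\alpha)\big),
$$
which is $O(eZ)$ by \eqref{eq:M}. Further, $R_L\ge0.2$ and $h_LR_L\le|D_L|^{1/2}(\log^*|D_L|)^{de-1}$ by \cite[Lemma 3.1]{B6}, and
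$$
de\log\log^*|D_L|\le de\log(de)+\log^*|D_L|\ll eZ.
$$
This proves (i). For (ii), combine \cite[Lemma 2]{GY} with the bound $h_LR_L\prod\log N\fP$ for the $T$-regulator in \cite[Lemma 3]{BG}.
\end{proof}

To a set $R$ of $r\ge3$ distinct roots of $f$, stable under conjugation over $K$, we attach
$$
g(X)=\prod_{\alpha\in R}(X-\alpha),\qquad A=K[X]/(g),\qquad \xi=X\bmod g .
$$
The algebra $A$ is a product of fields, one for each Galois orbit in $R$. Its places and ideals are taken factor by factor, and $h_A$ is the product of the class numbers of the factors. An element $\beta\in A$ has a value $\beta(\alpha)$ at each $\alpha\in R$, and it lies in $K$ exactly when all these values are equal. Let $\Delta$ be the discriminant of $g$. Hadamard's inequality for the Vandermonde determinants of $R$ and $R\setminus\{\alpha\}$ gives
\begin{equation}\label{eq:Vand}
\max\Big(|\Delta|_v^{1/2},\ \frac{|\Delta|_v^{1/2}}{|g'(\alpha)|_v}\Big)\le r^{r/2}M_v^r ,
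\end{equation}
where $r^{r/2}$ may be omitted if $v$ is finite.

For a prime $\ell$, let $R_\ell$ be the set of roots whose multiplicity is not divisible by $\ell$. It has at least three elements. Let $\cX_\ell$ be the set of $x$ which occur in a solution of \eqref{eq:main} with $m=\ell$ and $y\ne0$.

\begin{lemma}\label{lem:bad}
Let $R=R_\ell$. There is a set $\cB$ of prime ideals of $A$, depending on $\ell$ only through $R$, with the following properties.

{\rm(i)} If $x\in\cX_\ell$, and $\fP\notin\cB$ does not lie above $S$, then
$$
\ord_\fP(x-\xi)\equiv\min(0,\ord_\fP\xi)\pmod\ell .
$$

{\rm(ii)} We have $\#\cB\ll rZ_1$ and $\#\cB\ll rZ/\log r$. Each $\fP\in\cB$ has $\log N\fP\ll n^2Z$.
\end{lemma}

\begin{proof}
Let $\fp\notin S$. The primes of $A$ above $\fp$ correspond to the monic irreducible factors of $g$ over $K_\fp$. We put such a prime in $\cB$ if the roots of its factor are $\fp$-integral and reduce to some $a\in O_K/\fp$, and if moreover either $\fp\mid a_0b$ or at least two elements of $R$ reduce to $a$.

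The congruence in (i) is an equality unless the roots belonging to $\fP$ are congruent to $x$. In that case $\fp\nmid a_0b$, all roots of $f$ are $\fp$-integral, and exactly one $\alpha\in R$ is congruent to $x$. Then $\alpha\in K_\fp$. If $e$ is its multiplicity, we get $e\ord_\fp(x-\alpha)\equiv\ord_\fp f(x)\equiv0\pmod\ell$, because the roots outside $R$ contribute the $\ell$-th power of a polynomial in $K[X]$. This proves (i).

Let $\omega_\fp$ be the number of elements of $\cB$ above $\fp$. Let $\delta_\fp$ be the sum of $\ord_\fp(\alpha-\alpha')$ over the ordered pairs of distinct $\fp$-integral elements of $R$. The product formula for $\Delta$, with \eqref{eq:Vand} at the infinite places, gives
$$
\sum_\fp\delta_\fp\log N\fp\le dr\log r+2r\sum_vd_v\log M_v\ll rZ .
$$
Let $\nu_a$ be the number of irreducible factors whose roots reduce to $a$. The resultant of two such factors is divisible by $\fp$, and so is the discriminant of one of degree at least $2$. Hence $\sum_a\nu_a(\nu_a-1)\le\delta_\fp$, and $\omega_\fp\le\delta_\fp$ if $\fp\nmid a_0b$. As $\omega_\fp\le r$ in any case, we obtain
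\begin{equation}\label{eq:omega}
\sum_\fp\omega_\fp\log N\fp\ll rZ .
\end{equation}
This gives the bound for $\log N\fP$.

There are at most $du$ primes $\fp$ of norm at most $u$. Thus $\#\cB\ll rdu+rZ/\log u$ for $u>1$, and the choice $u=(2Z/s)^{1/2}$ gives $\#\cB\ll rZ_1$. Finally, $\nu_a\le2\sqrt r+\nu_a(\nu_a-1)/\sqrt r$, so that $\omega_\fp\le2\sqrt r\,N\fp+\delta_\fp/\sqrt r$. The primes with $N\fp\le r^{1/8}$ therefore contribute $O(dr^{3/4}+\sqrt r\,Z)$ to $\#\cB$. By \eqref{eq:omega}, the others contribute $O(rZ/\log r)$.
\end{proof}

\subsection{A zero estimate}
For a subset $\Sigma$ of an abelian group, let $\Sigma[j]$ be the set of sums of $j$ elements of $\Sigma$.

\begin{lemma}\label{lem:zero}
Let $\Sigma\subset\Q^\nu$ be finite and contain $0$. Suppose that a non-zero complex polynomial, of degree at most $D_i$ in $z_i$, vanishes on $\Sigma[\nu]$, where the $D_i$ are positive integers. Then there is a subspace $V'\ne\Q^\nu$ such that
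$$
\#\big((\Sigma+V')/V'\big)\le\prod_{i\notin J'}(\nu D_i)
$$
whenever the $z_i$ with $i\in J'$ form a system of coordinates on $V'$.
\end{lemma}

\begin{proof}
We apply Philippon's theorem \cite[Th\'eor\`eme 2.1]{Phi}, without multiplicities, to $\mathbb G_a^\nu\subset(\mathbb P^1)^\nu$. The constants attached to this embedding equal $1$, as translations act linearly on each factor. We obtain a complex subspace $G'\ne\C^\nu$ such that the number of cosets of $G'$ meeting $\Sigma$, multiplied by the degree of $G'$ with respect to $\mathcal O(D_1,\dots,D_\nu)$, is at most $\nu!\,D_1\cdots D_\nu$. Put $V'=G'\cap\Q^\nu$, and extend $J'$ to a set $J''$ which gives coordinates on $G'$. The degree of $G'$ is at least $(\#J'')!\prod_{i\in J''}D_i$, and the lemma follows.
\end{proof}

\section{Preparations for proving Theorem \ref{thm:exp}}

\subsection{Simultaneous linear forms in logarithms}
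Let $F\subset\C_v$ be a number field of degree $D$. Let $N$ and $B$ be positive integers, let $\Lambda$ be a subgroup of $B^{-1}\Z^N$, and let
$$
\lambda(z)=\lambda_1z_1+\dots+\lambda_Nz_N\qquad(\lambda_i\in\C_v).
$$
If $v$ lies above a prime $p$, we assume that $|\lambda(z)|_v\le p^{-2}$ on $\Lambda$.

\begin{proposition}\label{prop:lf}
Suppose that $\psi(z)=\exp\lambda(z)$ lies in $F$ for every $z\in\Lambda$, and is a root of unity only if $z\in\Z^N$. Let $P\ge\max(100,N,D,\log6B)$ be an integer, with $P\ge\log p$ if $v\mid p$. Let $0\le N_0\le N$, put $U_i=1$ for $i\le N_0$, and suppose that
$$
U_i\ge P^6,\qquad|\lambda_i|_v\le e^{-U_i}\qquad(N_0<i\le N).
$$
Let $W\ge\max U_i$ be an integer, and let $\cE$ be a set of points $z\in\Lambda$ with
$$
|z_i|\le PW/U_i\quad(1\le i\le N),\qquad \h(\psi(z))\le PW,\qquad|\lambda(z)|_v\le PW .
$$
Then $\#\cE\le\prod_{i=1}^N(P^{24}W/U_i)$.
\end{proposition}

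\begin{proof}
Call an index \emph{coarse} if it is at most $N_0$, and \emph{fine} otherwise.

\emph{Step 1: choice of a subspace.}
Let $V$ be a subspace of $\Q^N$, and let $J$ be a set of indices such that the $z_i$, $i\in J$, are coordinates on $V$. Write $\lambda=\sum_{i\in J}\lambda_i'z_i$ on $V$. We call $(V,J)$ \emph{admissible} if
$$
|\lambda_i'|_v\le N^{N-\dim V}e^{-U_i}\qquad\text{for all fine } i\in J,
$$
and \emph{dense} if some coset of $V$ contains more than $\prod_{i\in J}(P^{24}W/U_i)$ points of $\cE$.

Suppose that the proposition is false. Then $(\Q^N,\{1,\dots,N\})$ is admissible and dense. Choose an admissible dense pair $(V,J)$ with $\nu=\dim V$ minimal. Then $\nu\ge1$, and $|\lambda'_i|_v\le e^{-U_i/2}$ for fine $i\in J$. By translation we obtain a set $\Sigma\subset V\cap(\cE-\cE)$ with
\begin{equation}\label{eq:dense}
0\in\Sigma,\qquad\#\Sigma>\prod_{i\in J}(P^{24}W/U_i).
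\end{equation}
Since $\Sigma\cap\Z^N$ has at most $\prod_{i\in J}(5PW/U_i)$ elements, there is $\sigma\in\Sigma$ such that $\psi(\sigma)$ is not a root of unity.

\emph{Step 2: an exponential polynomial with many zeros.}
Put
$$
L=P^6,\qquad E=P^{13}W,\qquad U=P^{15}W .
$$
For coarse $i\in J$ put $K_i=P^{11}W$. For fine $i\in J$ put $T_i=\lceil4U/U_i\rceil$ and $K_i=NT_i$. In both cases
$$
P^{11}W/U_i\le K_i\le\min\big(P^{11}W,\ P^{17}W/U_i\big).
$$
Every $z\in\Sigma[2L]$ satisfies $|z_i|\le K_i$ for $i\in J$, and also $L\,\h(\psi(z))\le4E$ and $L|\lambda(z)|_v\le4E$. Consider the $M=L\prod_{i\in J}K_i$ functions
\begin{equation}\label{eq:functions}
\psi(z)^l\prod_{i\in J}\binom{Bz_i}{k_i}\qquad(0\le l<L,\ \ 0\le k_i<K_i).
\end{equation}
We have $\log2M\le E$. On $\Sigma[2L]$, the product of binomial coefficients is an integer of absolute value at most $(6B)^{\sum K_i}\le e^E$. We claim that the functions \eqref{eq:functions} are linearly dependent on $\Sigma[2L]$.

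Otherwise their values at some $M$ points form a matrix $\mathbf M$, with one row for each function, whose determinant $\delta\in F$ is not zero. Its height is at most $\log M!+ME+4ME\le6ME$. By Liouville's inequality,
\begin{equation}\label{eq:Liouville}
\log|\delta|_v\ge-6PME .
\end{equation}

To bound $\delta$ from above, let $\lambda_0(z)$ be the sum of the $\lambda_i'z_i$ over the coarse $i\in J$. Then $\psi(z)^l=e^{y_0}\prod e^{y_i}$, where $y_0=l\lambda_0(z)$ and $y_i=l\lambda_i'z_i$ for fine $i\in J$. Put $T_0=2U$, and replace each factor $e^{y_i}$, including $e^{y_0}$, by the first $T_i$ terms of its series. We check that each factor changes by at most $e^{-U}$.

If $v$ is infinite and $i$ is fine, then $|y_i|_v\le P^7T_ie^{-U_i/2}$. The error is at most $(2e|y_i|_v/T_i)^{T_i}\le e^{-T_iU_i/4}\le e^{-U}$. These $|y_i|_v$ have sum at most $E$. So $|y_0|_v\le5E$, and the error for $y_0$ is at most $(5e/P^2)^{2U}$. If $v\mid p$ and $i$ is fine, then $|y_i|_v\le Be^{-U_i/2}\le p^{-2}$, and $|y_i^j/j!|_v\le(p|y_i|_v)^j\le e^{-jU_i/4}$. Hence also $|y_0|_v\le p^{-2}$, and $|y_0^j/j!|_v\le2^{-j}$. This gives the required bounds.

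It follows that $\mathbf M=\mathbf M_0+\mathbf M_1$, where $\mathbf M_0$ is formed from the truncated series, the entries of $\mathbf M_0$ have $v$-adic absolute value at most $e^{8E}$, and those of $\mathbf M_1$ at most $e^{8E-U}$.

Let $\cP$ be the space of polynomials over $\C_v$ in the $z_i$, $i\in J$, of degree less than $K_i$ in each coarse variable and less than $K_i+T_i$ in each fine one. Then $\dim\cP\le3\prod K_i$. The rows of $\mathbf M_0$ are values of elements of $\sum_{j<2U}\lambda_0^j\cP$. Let $\cR\subset\cP$ be spanned by the monomials in which some coarse variable has its largest allowed exponent. Then $\dim\cR\le N\dim\cP/(P^{11}W)$ and $\lambda_0\cP\subset\cP+\lambda_0\cR$. By induction,
$$
\lambda_0^j\cP\subset\cP+\lambda_0\cR+\dots+\lambda_0^j\cR .
$$
Therefore $\mathbf M_0$ has rank at most $3(1+2P^5)\prod K_i\le M/2$. When we expand $\det(\mathbf M_0+\mathbf M_1)$ by multilinearity in the rows, only terms with at least $M/2$ rows from $\mathbf M_1$ survive. Thus
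$$
|\delta|_v\le2^MM!\,e^{8EM-UM/2}\le e^{9EM-UM/2}.
$$
Since $U=P^2E$, this contradicts \eqref{eq:Liouville} and proves the claim.

\emph{Step 3: a smaller dense subspace.}
We now have a relation $\sum_{l\in I}Q_l(z)\psi(z)^l=0$ on $\Sigma[2L]$. Here $I$ is a non-empty subset of $\{0,\dots,L-1\}$, and each $Q_l$ is a non-zero polynomial over $F$ of degree less than $K_i$ in $z_i$. Evaluating at $z+j\sigma$ for $0\le j<\#I$, we see that
$$
Q(z)=\det\big(Q_l(z+j\sigma)\,\psi(\sigma)^{jl}\big)_{j,l}
$$
vanishes on $\Sigma[\nu]$. It is not the zero polynomial. Indeed, its leading homogeneous part is the product of those of the $Q_l$ and of the Vandermonde determinant of the distinct numbers $\psi(\sigma)^l$. Its degree in $z_i$ is at most $LK_i\le P^{23}W/U_i$. Embed $F$ in $\C$ and apply Lemma \ref{lem:zero}. In view of \eqref{eq:dense}, we obtain a proper subspace $V'$ of $V$ such that $(V',J')$ is dense for every $J'\subset J$ which gives coordinates on $V'$.

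It remains to choose $J'$ so that $(V',J')$ is admissible. Let $J_0$ be a maximal set of coarse indices in $J$ for which the $z_i$ are linearly independent on $V'$. Let $V''\subset V'$ be their common kernel, so that all coarse $z_i$, $i\in J$, vanish on $V''$. Fix a basis of $V''$. Among the sets $J_1$ of $\dim V''$ fine indices in $J$, choose one which maximizes
$$
\big|\det(z_i)_{i\in J_1}\big|_v\prod_{i\in J_1}e^{-U_i},
$$
the determinant being computed in that basis. By Cramer's rule, for each fine $j\in J$ we have $z_j=\sum_{i\in J_1}a_{ji}z_i$ on $V''$, with $|a_{ji}|_v\le e^{U_j-U_i}$. The set $J'=J_0\cup J_1$ gives coordinates on $V'$. For $i\in J_1$, the coefficient of $z_i$ in $\lambda|_{V'}$ can be read off on $V''$. It equals $\sum_j\lambda_j'a_{ji}$, and so has absolute value at most $N^{N-\nu+1}e^{-U_i}$. Thus $(V',J')$ is admissible and dense, contrary to the choice of $V$.
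\end{proof}

\subsection{A gap principle}\label{sec:gap}
Fix a prime $\ell$ and a Galois stable set $R$ of $r\ge3$ roots. Put $t=\lfloor r/3\rfloor$, so that $t\ge r/5$, and
$$
C_v=\begin{cases}8\ell nM_v&\text{if $v$ is infinite,}\\ |2\ell|_v^{-3}M_v&\text{if $v$ is finite.}\end{cases}
$$
By \eqref{eq:M},
\begin{equation}\label{eq:C}
\sum_vd_v\log C_v\ll Z+d\log\ell .
\end{equation}

Let $x\in O_S$ with $d\,\h(x)\ge1$. The \emph{type} of $x$ consists of the power $Y$ of $2$ for which $Y\le d\,\h(x)<2Y$, together with the integers
$$
k_v=\big\lfloor100s\,d_vY^{-1}\log\max(1,|x|_v)\big\rfloor\qquad(v\in S).
$$
As $\sum k_v\le200s$, there are at most $2^{201s}$ types with a given $Y$. A type is \emph{large} if $Y\ge100\sum_vd_v\log C_v$.

Let $\cX$ be a non-empty set of $S$-integers of the same large type. It is finite and contains no root of $f$. For $v\in S$ define $X_v$ and $X_v'$ by
$$
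d_v\log X_v=\frac{k_vY}{100s},\qquad d_v\log X'_v=\frac{(k_v+1)Y}{100s},
$$
and for $v\notin S$ put $X_v=X_v'=1$. Then $X_v\le\max(1,|x|_v)\le X_v'$ for all $x\in\cX$, and
\begin{equation}\label{eq:Y0}
Y_0:=\sum_vd_v\log X_v\ge0.99\,Y,\qquad\sum_vd_v\log X_v'=Y_0+0.01\,Y .
\end{equation}
In particular, $S_0=\{v:X_v>C_v\}$ is a non-empty subset of $S$.

Let $q\in\{2,\ell\}$. For a vector $c=(c_x)\in q^{-1}\Z^\cX$ we form the power series
$$
\Phi_c(X)=\prod_{x\in\cX}(1-X/x)^{c_x}=\sum_{i\ge0}\phi_iX^i .
$$
Since $q^{2i}\binom{c_x}{i}\in\Z$, we have
\begin{equation}\label{eq:phi}
|\phi_i|_v\le(|q|_v^2X_v)^{-i}\qquad\text{for finite } v\in S_0 .
\end{equation}
So $\Phi_c(\alpha)$ converges in $\C_v$ for all $v\in S_0$ and $\alpha\in R$. We say that $c$ is \emph{$q$-principal} if there are $\kappa\in K^*$ and $\beta\in A^*$ such that
\begin{equation}\label{eq:principal}
\prod_{x\in\cX}(x-\xi)^{qc_x}=\kappa\beta^q,
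\end{equation}
and such that, for each $v\in S_0$, the quotient $\beta(\alpha)/\Phi_c(\alpha)\in\C_v$ does not depend on $\alpha\in R$. The $q$-principal vectors form a group containing $\Z^\cX$. Let $G_q$ be the subgroup of $A^*/K^*A^{*q}$ generated by the elements $x-\xi$, $x\in\cX$.

\begin{lemma}\label{lem:gap}
{\rm(i)} The group of $q$-principal vectors has index at most $q^{rs}\#G_q$ in $q^{-1}\Z^\cX$.

{\rm(ii)} If $c$ is $q$-principal, with all $c_x\ge0$ and $\sum c_x\le t$, then the corresponding $\beta$ is a polynomial in $\xi$ of degree less than $r/2$.

{\rm(iii)} A $2$-principal vector which is not in $\Z^\cX$ has more than $2t$ non-integral entries.
\end{lemma}

\begin{proof}
(i) The vectors for which \eqref{eq:principal} is soluble form a subgroup of index $\#G_q$. For each of them choose $\kappa$ and $\beta$. For $v\in S_0$, the numbers $\beta(\alpha)/\Phi_c(\alpha)$ all have the same $q$-th power. So there are at most $q^{rs}$ possibilities for the system of their ratios. Two vectors with the same system have a $q$-principal difference.

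(ii) Let $0\le j\le r/2-1$, and put
$$
\mu_j=\sum_{\alpha\in R}\frac{\alpha^j\beta(\alpha)}{g'(\alpha)}\in K .
$$
We claim that for every place $v$,
\begin{equation}\label{eq:local}
|\kappa|_v^{1/q}|\Delta|_v^{1/2}|\mu_j|_v\le C_v^{3r}(X_v')^t(C_v/X_v)^{r/2}.
\end{equation}
If $v\notin S_0$, the last factor is at least $1$. In this case \eqref{eq:local} follows from \eqref{eq:Vand} and
$$
|\kappa|_v^{1/q}|\beta(\alpha)|_v=\prod_x|x-\alpha|_v^{c_x}\le(C_vX_v')^t .
$$

Let $v\in S_0$. Then $\beta(\alpha)=\beta_v\Phi_c(\alpha)$, where $|\kappa|_v^{1/q}|\beta_v|_v=\prod|x|_v^{c_x}\le(X_v')^t$. Recall that $\sum_\alpha\alpha^i/g'(\alpha)$ is zero for $0\le i<r-1$. For $i\ge r-1$ it is the complete symmetric polynomial $\mathsf h_{i-r+1}$ of degree $i-r+1$ in the elements of $R$. Hence
$$
\mu_j=\beta_v\sum_{i\ge r-1-j}\phi_i\,\mathsf h_{i+j-r+1},
$$
and only indices $i\ge r/2$ occur. If $v$ is finite, the $i$-th term is at most $(C_v/X_v)^i$ by \eqref{eq:phi}. If $v$ is infinite, Cauchy's inequality gives $|\phi_i|_v\le2^tX_v^{-i}$, so the $i$-th term is at most $2^t(rM_v/X_v)^i$. In both cases the sum is at most $(C_v/X_v)^{r/2}$ in absolute value. Together with \eqref{eq:Vand}, this proves \eqref{eq:local}.

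If $\mu_j\ne0$, then the product formula, \eqref{eq:local} and \eqref{eq:Y0} give
$$
0\le0.035\,rY+\frac r3(Y_0+0.01\,Y)-\frac r2Y_0<0 .
$$
So $\mu_j=0$ for $0\le j\le r/2-1$. Write $\beta$ as a polynomial in $\xi$ of degree $e<r$. Its leading coefficient is $\mu_{r-1-e}$, and therefore $e<r/2$.

(iii) Suppose that $c$ is $2$-principal and that the set $I$ of its non-integral entries has at most $2t$ elements. We may assume that $c_x=1/2$ on $I$ and $c_x=0$ elsewhere. By (ii), $\beta=B(\xi)$ with $\deg B<r/2$. The polynomials $\kappa B^2$ and $\prod_{x\in I}(x-X)$ have degree less than $r$ and are congruent modulo $g$. So they are equal, which forces $I$ to be empty.
\end{proof}

Write $\one_I$ for the characteristic vector of $I\subset\cX$. By (iii), the vectors $\frac12\one_I$ with $\#I=t$ are distinct modulo the $2$-principal vectors. Hence (i) gives
\begin{equation}\label{eq:packing}
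\binom{\#\cX}{t}\le2^{rs}\,\#G_2 .
\end{equation}

\section{Proof of Theorem \ref{thm:exp}}

In this section $c_1$ is a sufficiently large absolute constant, and the implied constants do not depend on it. Let $\cY$ be the set of $x$ counted in the first assertion. For each $x\in\cY$ choose a corresponding prime exponent $\ell(x)>\cL^{c_1}$. By Lemma \ref{lem:source},
\begin{equation}\label{eq:range}
\h(x)\ge\cL^{c_1-O(1)},\qquad\log\ell(x)\ll n^2Z,\qquad\log\log\h(x)\ll n^2Z .
\end{equation}

\subsection{Choice of the roots}
Since $\ell(x)>n$, the set $R_{\ell(x)}$ consists of all the distinct roots of $f$, say $r_0$ of them. So Lemma \ref{lem:bad} gives one set $\cB$, with $O(r_0Z_1)$ elements, which serves for every $x\in\cY$.

We arrange the Galois orbits of roots in disjoint blocks. An orbit with at least three elements forms a block by itself. The other orbits are combined into blocks of three or four roots, each with at most three orbits, until at most two roots are left. The blocks cover at least $r_0/3$ roots. Hence there is a block $R$, of size $r\ge3$, whose algebra $A$ carries only $O(rZ_1)$ of the primes in $\cB$. We fix it and put
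$$
\rho=rZ_1\le\cL .
$$

Let $T$ consist of these primes and of the places of $A$ lying above $S$ or dividing $a_0$. Splitting at norm $(2Z/s)^{1/2}$ as in Lemma \ref{lem:bad}, we see that $a_0$ has $O(Z_1)$ prime divisors outside $S$. So $\#T\ll\rho$. Let $O_T\subset A$ be the ring of $T$-integers. For $x\in\cY$, the ideal $(x-\xi)O_T$ is an $\ell(x)$-th power.

Choose fundamental $T$-units in each factor of $A$ by Lemma \ref{lem:field}, and extend them by $1$ in the other factors. Since $rZ\le\rho\log\cL$, this gives a basis $\eta_1,\dots,\eta_u$ of $O_T^*$ modulo torsion with
\begin{equation}\label{eq:units}
u\ll\rho,\qquad h_A\prod_{j=1}^u\h(\eta_j)\le\cL^{O(\rho)},\qquad\h(\eta_j)\ge\cL^{-O(1)} .
\end{equation}

The set $\cY$ is the union of the sets
$$
\cY_v=\{x\in\cY:\log|x|_v\ge\h(x)/s\}\qquad(v\in S).
$$
Fix $v\in S$ and $\alpha\in R$. Put $F=K(\alpha)\subset\C_v$ and
$$
\chi(\beta)=\prod_{\alpha'\in R}\frac{\beta(\alpha)}{\beta(\alpha')}\in F^*\quad(\beta\in A^*),\qquad\theta(x)=\chi(x-\xi).
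$$
For $x\in\cY_v$ we have $|\theta(x)-1|_v\le8nM_v/|x|_v$. By \eqref{eq:M} and \eqref{eq:range},
\begin{equation}\label{eq:theta}
|\theta(x)-1|_v\le\tfrac12|x|_v^{-1/2},\qquad\h(\theta(x))\ll n\,\h(x).
\end{equation}
Below, $\log$ denotes the principal logarithm on $\C^*$, or Iwasawa's logarithm on $\C_p^*$ if $v\mid p$. In the latter case $\log p\le Z$. So in both cases $|\log\theta(x)|_v$ and $|\theta(x)-1|_v$ differ by a factor of at most $2$.

\subsection{The multiplicative rank}

\begin{lemma}\label{lem:rank}
The numbers $\theta(x)$, $x\in\cY_v$, generate a group of rank $O(\rho)$.
\end{lemma}

\begin{proof}
Put $k=\lceil\rho\rceil$, and suppose that the rank is at least $k+u$. Then there are $x_1,\dots,x_k\in\cY_v$ such that the numbers $\theta_i=\theta(x_i)$ are multiplicatively independent modulo $\chi(O_T^*)$. Put
$$
\ell_i=\ell(x_i),\qquad B=\ell_1\cdots\ell_k,\qquad U_i=\tfrac12\log|x_i|_v,
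$$
and write $(x_i-\xi)O_T=\fa_i^{\ell_i}$. By \eqref{eq:theta}, $|\log\theta_i|_v\le e^{-U_i}$ and $\h(\theta_i)\le\cL^{O(1)}U_i$.

Let $\Gamma$ be the group of $\beta\in A^*$ such that $\beta O_T=\prod\fa_i^{\sigma_i}$ for some integers $\sigma_i$. These integers are unique, by the independence of the $\theta_i$. Putting $\tau_i=\sigma_i/\ell_i$, we have
\begin{equation}\label{eq:coords}
\beta^B=\zeta\prod_{j=1}^u\eta_j^{Bz_j}\prod_{i=1}^k(x_i-\xi)^{B\tau_i},
\end{equation}
where $\zeta$ has finite order and the $z_j\in B^{-1}\Z$ are uniquely determined. If $\chi(\beta)$ is a root of unity, then $\tau=0$. In that case $\beta$ is a $T$-unit, so the $z_j$ are integers.

Let $W$ be a sufficiently large integer. By the pigeonhole principle in the class group, at least $h_A^{-1}\prod(\ell_iW/U_i)$ vectors $\tau$ with $|\tau_i|\le W/U_i$ arise from $\Gamma$. For each of them, the corresponding vectors $z$ form a coset of $\Z^u$. This coset has at least $\prod(W/\h(\eta_j))$ points with $|z_j|\le W/\h(\eta_j)$. By \eqref{eq:units} and \eqref{eq:coords}, we obtain at least
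\begin{equation}\label{eq:many}
\cL^{-O(\rho)}\,B\,\frac{W^{u+k}}{U_1\cdots U_k}
\end{equation}
elements $\beta\in\Gamma$ with distinct coordinates $(z,\tau)$ and with
$$
|z_j|\le\cL^{O(1)}W,\qquad|\tau_i|\le W/U_i,\qquad\h(\chi(\beta))\le\cL^{O(1)}W .
$$
We now define the data of Proposition \ref{prop:lf}. Put
$$
\lambda^*=\sum_jz_j\log\chi(\eta_j)+\sum_i\tau_i\log\theta_i .
$$

Suppose first that $v$ is infinite. Let $w\le2[F:\Q]^2$ be the number of roots of unity in $F$, and put $\lambda=2\pi\sqrt{-1}\,z_0/w+\lambda^*$. By \eqref{eq:coords}, every complex logarithm of $\chi(\beta)$, for $\beta\in\Gamma$, is $\lambda(z_0,z,\tau)$ for some $z_0\in B^{-1}\Z$. If $\chi(\beta)$ is a root of unity, then $z_0\in\Z$. Let $\Lambda$ be the group of all vectors $(z_0,z,\tau)$ obtained in this way, and let $N=u+k+1$. Let $\cE$ consist of the vectors which come from the elements counted in \eqref{eq:many} and from logarithms with imaginary part in $[0,2\pi W)$. There are $W$ such logarithms for each $\beta$. On $\cE$, the quantity $|\lambda|_v$, and hence also $|z_0|$, is at most $\cL^{O(1)}W$.

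Suppose next that $v\mid p$. Let $\Lambda$ be the group of coordinates $(z,\tau)$ of those $\beta\in\Gamma$ with $|\chi(\beta)-1|_v\le p^{-2}$, and let $\lambda=\lambda^*$. For these $\beta$ we have $|\lambda|_v\le p^{-2}$ and $\exp\lambda=\chi(\beta)$. Let $\fP$ be the prime of $F$ given by the embedding in $\C_v$, and let $e$ be its ramification index over $\Q$. The $\theta_i$ are $\fP$-units. If all the $\chi(\eta_j)$ are $\fP$-units too, put $N=u+k$. Otherwise one of the $z_j$ is, on $\Lambda$, a linear function of the other $z_j$. We then eliminate it, which does not affect the coefficients of the $\tau_i$ in $\lambda$, and put $N=u+k-1$. On the elements counted in \eqref{eq:many}, $\ord_\fP\chi(\beta)$ takes one value in the first case, and at most $\cL^{O(1)}W$ values in the second. The number of classes of $\fP$-adic units modulo $p^2$ is at most
$$
(N\fP)^{2e}\le(|D_F|\,Q_S^r)^2\le\cL^{O(\rho)} .
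$$
We sort our elements by the class of $\chi(\beta)$ modulo the units congruent to $1$ modulo $p^2$, take the largest class, and divide by one of its members. Let $\cE\subset\Lambda$ be the resulting set of coordinates.

In both cases $N\ll\rho$ and
$$
\#\cE\ge\cL^{-O(\rho)}\,B\,\frac{W^N}{U_1\cdots U_k}.
$$
By \eqref{eq:range}, $\log B\le\cL^{O(1)}$ and $U_i\ge\cL^{c_1-O(1)}$. So Proposition \ref{prop:lf} applies, with the $\tau_i$ as the last $k$ coordinates, $N_0=N-k$, and some $P=\cL^{O(1)}$. It yields $B\le\cL^{O(\rho)}$. But $B>\cL^{c_1\rho}$, a contradiction when $c_1$ is large.
\end{proof}

\subsection{The heights of the solutions}

\begin{lemma}\label{lem:windows}
The numbers $d\,\h(x)$, $x\in\cY_v$, meet at most $\cL^{O(1)}$ of the intervals $[2^j,2^{j+1})$.
\end{lemma}

\begin{proof}
We may discard the at most $r$ elements with $\theta(x)=1$. For the others put $\omega(x)=-\log|\theta(x)-1|_v$. By \eqref{eq:theta} and Liouville's inequality,
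$$
\h(x)/(2s)\le\omega(x)\le\cL^{O(1)}\h(x).
$$
So it suffices to cover the values of $\omega$ by $\cL^{O(1)}$ intervals $[a,2a]$. By \eqref{eq:range}, they lie in $O(n^2Z)$ intervals $[a,a^2]$ with $a\ge\cL^{c_1-O(1)}$.

Let $k\ll\cL$ be a positive integer bounding the rank in Lemma \ref{lem:rank}. It is enough to show that such an interval $[a,a^2]$ cannot contain values $\omega_i=\omega(x_i)$, $0\le i\le k$, with $\omega_{i+1}\ge2\omega_i$. If it did, Lemma \ref{lem:heights}(ii) would give a non-trivial relation $\prod\theta(x_i)^{u_i}=1$ with $\log\max|u_i|\ll\cL\log(\cL a)$. For $c_1$ large we get $|u_i|\le e^{a/10}$, and it follows that $\sum u_i\log\theta(x_i)=0$. Let $i$ be the least index with $u_i\ne0$. The $i$-th term has $v$-adic absolute value at least $\frac12e^{-a/10-\omega_i}$. The later terms contribute at most $2ke^{a/10-2\omega_i}$, which is smaller. This is a contradiction.
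\end{proof}

\subsection{Completion of the proof}
We use Section \ref{sec:gap} with $\ell=2$ and with our block $R$. By \eqref{eq:C} and \eqref{eq:range}, the elements of $\cY$ have large types. By Lemma \ref{lem:windows}, at most $2^{201s}\cL^{O(1)}$ types occur in $\cY_v$. Let $\cX$ be the set of elements of $\cY_v$ of one type, and let $G$ be the subgroup of $A^*/K^*$ generated by the $x-\xi$ with $x\in\cX$.

We apply Lemma \ref{lem:rank} with one $\alpha$ from each of the at most three orbits in $R$. If all the corresponding numbers $\chi(\beta)$ equal $1$, then $\beta^r\in K^*$. Hence $G$ has rank $O(\rho)$. The ratios $\beta(\alpha')/\beta(\alpha)$ embed $G$ in $(\overline K^*)^{r-1}$, so its torsion subgroup needs fewer than $r$ generators. Thus $\#G_2\le2^{O(\rho)}$, and \eqref{eq:packing} gives
$$
\#\cX\le t\exp(O(\rho/t))\le n\exp(O(Z_1)).
$$
Summing over the types and over $v\in S$ proves the first assertion.

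Suppose that one $x$ occurs in proper solutions with several distinct prime exponents. Then the class of $f(x)/b$ in $K^*/O_S^*$ is divisible by their product, so $x$ occurs in a proper solution with that product as exponent. By Lemma \ref{lem:source}(ii), there are only $O(n^2Z)$ such primes. The second assertion follows on increasing $c_2$. \qed

\section{Preparations for proving Theorem \ref{thm:main}}

For small exponents we have no bound for the rank, and we need the gap principle for $\ell$-th powers. We keep the notation of Section \ref{sec:gap}. In particular, $\cX$ is a set of $S$-integers of one large type.

\begin{lemma}\label{lem:gap2}
{\rm(i)} Let $a\in\Z^\cX$ be non-zero, with $\sum|a_x|\le\ell n$ and $\prod(x-\xi)^{a_x}\in K^*$. Then more than $2t$ of the $a_x$ have minimal $2$-adic valuation.

{\rm(ii)} If $I\ne I'$ are subsets of $\cX$ with $t$ elements, then $(\one_I-\one_{I'})/\ell$ is not $\ell$-principal.

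{\rm(iii)} If $a\in\Z^\cX$, $\sum|a_x|\le\ell/10$, and $a/\ell$ is $\ell$-principal, then $\prod(x-\xi)^{a_x}\in K^*$.
\end{lemma}

\begin{proof}
(i) Let $j$ be the minimal valuation, and put $c=a/2^{j+1}$. For $v\in S_0$ and $\alpha,\alpha'\in R$, the number $\zeta=\Phi_c(\alpha)/\Phi_c(\alpha')$ satisfies $\zeta^{2^{j+1}}=1$. We claim that $\zeta=1$. If $v$ is infinite, then $\zeta=e^y$ with $2^{j+1}|y|\le4\ell nM_v/X_v<1$, so $y=0$. If $v$ is finite, then \eqref{eq:phi} gives $|\zeta-1|_v<|2|_v$, which no other root of unity of $2$-power order satisfies. This proves the claim.

Since $S_0$ is not empty, squaring shows that $\prod(x-\xi)^{2c_x}\in K^*$. So $c$ is $2$-principal, with $\beta=1$, and we conclude by Lemma \ref{lem:gap}(iii).

(ii) Suppose the contrary. After removing common elements, $I$ and $I'$ are disjoint, non-empty, and of equal size at most $t$. Put
$$
c^+=(\one_I-\one_{I'})/\ell+\one_{I'},\qquad c^-=\one_{I\cup I'}-c^+ .
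$$
Both vectors are $\ell$-principal and have non-negative entries with sum $\#I$. We may choose the corresponding elements $\beta^\pm$ so that $\beta^+\beta^-=\prod_{x\in I\cup I'}(x-\xi)$. By Lemma \ref{lem:gap}(ii), $\beta^\pm=B^\pm(\xi)$ with $\deg B^\pm<r/2$. Hence $B^+B^-=\prod_{x\in I\cup I'}(x-X)$ identically. So $B^+$ is a constant multiple of $\prod_{x\in I''}(x-X)$ for some $I''\subset I\cup I'$. The vector $a=\ell(c^+-\one_{I''})$ then satisfies the hypotheses of (i), but it has at most $2t$ non-zero entries.

(iii) Let $\beta$ correspond to $c=a/\ell$, and let $\gamma=\beta(\alpha)/\beta(\alpha')$ with $\alpha,\alpha'\in R$. As the type is large, $d\,\h((x-\alpha)/(x-\alpha'))\le5Y$ for $x\in\cX$. Hence $d\,\h(\gamma)\le Y/2$ by \eqref{eq:principal}. For $v\in S_0$, every conjugate $\gamma'$ of $\gamma$ over $K$ is a quotient of two values of $\Phi_c$ on $R$, and so $|\gamma'-1|_v\le C_v/X_v$. If $\gamma\ne1$, we obtain
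$$
0.98\,Y\le\sum_{v\in S_0}d_v\log(X_v/C_v)\le d\,\h(\gamma-1)\le0.51\,Y,
$$
which is absurd. Thus $\beta\in K^*$, and the assertion follows from \eqref{eq:principal}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

From now on $c_1$ is fixed as in Theorem \ref{thm:exp}. At most $n$ values of $x$ occur with $y=0$. If $y\in O_S^*$, then $x\in\cX_2$, since $y^m$ can be absorbed in $\varepsilon$. In a proper solution, $m$ may be replaced by any of its prime factors. The quantity \eqref{eq:expbound} and $\cL^{c_1}$ are both $\cH^{O(1)}$. It therefore remains to prove that $\#\cX_\ell\le\cH^{O(1)}$ for each prime $\ell\le\cL^{c_1}$.

Fix such a prime, and use Section \ref{sec:gap} with $R=R_\ell$. We have
$$
d\log\ell\ll s\log n+s\log Z\le s\log(ns)+Z\ll Z .
$$
By \eqref{eq:C}, every $x\in O_S$ has a large type unless $d\,\h(x)\ll Z$. By Lemma \ref{lem:heights}(i), there are at most $\cH^{O(1)}$ exceptions. By Lemma \ref{lem:source}(i), the number of types occurring in $\cX_\ell$ is $O(2^{201s}\ell^3n^5Z)$, which is also $\cH^{O(1)}$. So it suffices to bound the set $\cX$ of elements of $\cX_\ell$ of one large type.

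Let $T$ consist of the places of $A$ above $S$ and the set $\cB$ of Lemma \ref{lem:bad}. For $x,x'\in\cX$, the order of $(x-\xi)/(x'-\xi)$ at each prime outside $T$ is divisible by $\ell$. The classes in $A^*/A^{*\ell}$ with this property form an extension of the $\ell$-torsion of the class group of $O_T$ by $O_T^*/O_T^{*\ell}$. Hence $\#G_\ell\le\ell^{1+\#T}h_A$. By Lemmas \ref{lem:gap}(i) and \ref{lem:field}, the index $\iota$ of the group of $\ell$-principal vectors satisfies
\begin{equation}\label{eq:index}
\log\iota\ll rZ+(rs+\#\cB)\log\ell .
\end{equation}
We may assume that $\#\cX\ge t$, and we claim that
\begin{equation}\label{eq:final}
\log\binom{\#\cX}{t}\ll rZ .
\end{equation}

Suppose first that $\ell\le400r^2$. By Lemma \ref{lem:gap2}(ii), $\binom{\#\cX}{t}\le\iota$. Since $s\log r\le Z$ and $\#\cB\log r\ll rZ$, the claim follows from \eqref{eq:index}.

Suppose now that $\ell>400r^2$. Let $J$ be the largest integer with $2^J\le\ell/(20t)$, so that $2^J\ge\sqrt\ell$. To each sequence $(I_0,\dots,I_{J-1})$ of $t$-element subsets of $\cX$ we attach the vector $\ell^{-1}\sum_j2^j\one_{I_j}$. Let $a/\ell$ be the difference of the vectors attached to two distinct sequences. Then $\sum|a_x|\le\ell/10$. If the sequences first differ at the index $j$, then $a/2^j$ is an integer vector with at least one and at most $2t$ odd entries. By Lemma \ref{lem:gap2}(i) and (iii), $a/\ell$ is not $\ell$-principal. Thus
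$$
\binom{\#\cX}{t}^J\le\iota .
$$
Since $J\gg\log\ell$ and $rs+\#\cB\ll rZ$, the claim again follows from \eqref{eq:index}.

As $t\ge r/5$, the bound \eqref{eq:final} gives $\#\cX\le t\exp(O(Z))\le\cH^{O(1)}$. This completes the proof. \qed

\section{Comments}\label{sec:comments}

Our theorems count the solutions. They do not improve the bounds of \cite{B6} for the height or the exponent of a single solution. Those bounds are essential in the proofs, but they enter only through one or two logarithms, which is why their size does no harm.

Mello \cite{Mello} reports that a recent preprint of OpenAI gives an effective form of Vojta's conjecture for points of bounded degree, and he mentions a related announcement by Alp\"oge. We have not seen these works and make no use of them. When $n$ and $d$ are fixed, such a result gives much more than Theorem \ref{thm:exp}, namely a bound for $m$ which is linear in $Z$. However, the constants in a statement for bounded degree depend on that degree, while the content of Theorems \ref{thm:exp} and \ref{thm:main} is their uniformity in $n$ and $K$.

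It remains to be decided whether the exponent of a solution of \eqref{eq:Z} with $|y|>1$ is itself bounded by a polynomial in $n$ and $H$. We do not know this even for $H=1$. In that case, Theorem \ref{thm:exp} shows that at most $n^{O(1)}$ integers $x$ give solutions with $|y|>1$ and a prime exponent greater than a fixed power of $n$.

\end{document}
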